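\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\providecommand{\qed}{\hfill $\Box$}
\title{Neighboring cyclotomic coefficients differ less in odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent If $n$ is a product of $t$ distinct odd primes, then the cyclotomic polynomial
$\Phi_n(x)$ is said to have order $t$. Gallot and Moree proved that in order three
neighboring coefficients differ by at most one. We find the corresponding bound in every
order, up to a factor depending only on $t$. For odd $t$ it is the Bateman--Pomerance--Vaughan
bound for the height divided by the least prime factor of $n$. For even $t$ there is no saving.\\
\indent In order three we go further. Of the $3^L$ strings of $L$ successive differences that
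the theorem of Gallot and Moree allows, only $\asymp L^{10}$ occur. Also, for each prime $p$,
the coefficients of $\Phi_{2pqr}$, together with zero, form a range of consecutive integers
for all but finitely many pairs of primes $r>q>p$.
\end{abstract}

\section{Introduction}
For $n>1$ let
\begin{equation}\label{mob}
\Phi_n(x)=\prod_{d\mid n}(1-x^{n/d})^{\mu(d)}=\sum_{k\in\mathbb Z}a_n(k)x^k
\end{equation}
be the $n$th cyclotomic polynomial, so that $a_n(k)=0$ unless $0\le k\le\varphi(n)$.
Throughout, $n=p_1\cdots p_t$ with primes $2<p_1<\cdots<p_t$. The number $t$ is the
{\it order} of $n$, and $n$ is {\it ternary} if $t=3$. We put
$$A_n=\max_k|a_n(k)|,\quad \Delta_n=\max_k|a_n(k)-a_n(k-1)|,\quad
M_n=\prod_{i=1}^{t-2}p_i^{2^{t-1-i}-1}.$$
Thus $M_n$ equals $p_1$, $p_1^3p_2$ and $p_1^7p_2^3p_3$ for $t=3,4$ and $5$.
\begin{Def}
The numbers $a_n(k)-a_n(k-1)$ with $0\le k\le\varphi(n)+1$ are called the jumps of $\Phi_n$.
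\end{Def}
Bateman, Pomerance and Vaughan \cite{BPV} proved that $A_n\le M_n$. Let $\epsilon_t\le1$ be the
supremum of $A_n/M_n$ over all $n$ of order $t$. Bzd\k{e}ga \cite{Bz2} showed that
\begin{equation}\label{eps}
\epsilon_t\le(C+o(1))^{2^t}\qquad(t\to\infty)
\end{equation}
with an absolute constant $C<1$, and in \cite{Bz4} that $M_n$ is the correct order of magnitude.\\
\indent For ternary $n$ Leher obtained $\Delta_n\le4$, and Gallot and Moree \cite{GM} improved
this to $\Delta_n=1$, the {\it jump one} property. Other proofs are due to Bzd\k{e}ga \cite{Bz1}
and Bachman \cite{Ba}, and the position and number of the ternary jumps are studied in
\cite{Bz3,CCLMS}. For $t\ge4$ we know of no earlier bound other than $\Delta_n\le2A_n$.
Our main result shows that the jump one property is the first case of an inequality
valid in every odd order.
\begin{Thm}\label{main}
Let $n$ have odd order $t\ge3$. Then, for all $k$,
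$$|a_n(k)-a_n(k-1)|\le c_t\,\frac{M_n}{p_1}.$$
Here $c_t\le1$ depends only on $t$. One has $c_3=1$, $c_5=3/4$ and $c_t\le(C+o(1))^{2^t}$,
with $C$ as in {\rm(\ref{eps})}.
\end{Thm}
\begin{cor}
If $n$ has odd order $t\ge3$, then successive elements of the set of coefficients of $\Phi_n$
are at most $M_n/p_1$ apart.
\end{cor}
Apart from the constant, Theorem \ref{main} is best possible. In even order the same is true
of the trivial bound $\Delta_n\le2M_n$.
\begin{Thm}\label{sharp}
There is an absolute constant $c>0$ such that, for every $t\ge3$ and every odd prime $p_1$,
one can choose $p_2,\ldots,p_t$ successively, each as large as one pleases, so that
$$\Delta_n\ge c^{2^t}\frac{M_n}{p_1}\quad\text{if $t$ is odd},\qquad
\Delta_n\ge c^{2^t}M_n\quad\text{if $t$ is even}.$$
\end{Thm}
In the ternary case the bound for a single jump cannot be lowered, but one can ask whether
it is the only local restriction. Let $N(L)$ be the number of words that occur as $L$
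successive jumps of some ternary cyclotomic polynomial. The jump one property gives
$N(L)\le3^L$. It turns out that almost all of these words are forbidden.
\begin{Thm}\label{words}
We have $L^{10}\ll N(L)\ll L^{10}$, with absolute implied constants.
\end{Thm}
Following \cite{GM}, a polynomial is called {\it coefficient convex} if its coefficients, together
with $0$, form a range of consecutive integers. A ternary $\Phi_n$ is coefficient convex by the jump
one property. Gallot and Moree report numerical evidence that so is $\Phi_{2n}$, although this polynomial
can have large jumps. We prove this with at most finitely many exceptions for each least prime.
Whether there are any exceptions we have not been able to decide.
\begin{Thm}\label{convex}
Let $2<p<q<r$ be primes. If $q>4p^2$ or $r\ge pq+p+q$, then $\Phi_{2pqr}$ is coefficient convex.
\end{Thm}
\indent In Section 2 we prove Theorem \ref{main} by descending from order $t$ to order $t-2$.
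Theorems \ref{sharp}, \ref{words} and \ref{convex} are proved in Sections 3, 4 and 5, which can be
read independently. Further background can be found in the survey of Sanna \cite{Sa}.

\section{Bzd\k{e}ga's factorization reconsidered}
Put $n_j=p_1\cdots p_j$, and let $S(f)$ be the sum of the absolute values of the coefficients of
a polynomial $f$. Our tool is the following result \cite[Lemmas 1 and 2]{Bz2}, which was devised for
estimating $A_n$.
\begin{Lem}{\rm (Bzd\k{e}ga, 2012).}\label{bz}
If $t\ge3$, then
$$\Phi_n(x)=F(x)\prod_{j=1}^{t-2}\prod_{i=j+2}^{t}\Phi_{n_j}\big(x^{n/(n_{j+1}p_i)}\big),\quad
F(x)=(1-x^n)\frac{\prod_{i=2}^t(1-x^{n/(p_1p_i)})}{\prod_{i=1}^t(1-x^{n/p_i})}.$$
The coefficients of degree less than $n$ of the power series $F$ are at most
$b_t=\binom{t-2}{\lfloor(t-2)/2\rfloor}$ in absolute value.
\end{Lem}
The factor with $j=t-2$ is $\Phi_{n_{t-2}}(x)$ itself. It can therefore absorb the factor $1-x$,
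and this leads to a recursion for the jumps.
\begin{Lem}\label{descent}
Let $t\ge5$ and $m=n_{t-2}$. Then
$$\frac{\Delta_n}{M_n}\le\gamma_t\frac{\Delta_m}{M_m},\qquad\text{where}\quad
\gamma_t=\frac{b_t}{2^{t-3}}\prod_{j=3}^{t-3}\epsilon_j^{\,t-1-j}.$$
\end{Lem}
{\it Proof}. The jumps are the coefficients of $(1-x)\Phi_n(x)$, which has degree $\varphi(n)+1<n$.
Hence Lemma \ref{bz} gives
$$\Delta_n\le b_t\,S\big((1-x)\Phi_m\big)\prod_{j=1}^{t-3}S(\Phi_{n_j})^{t-1-j}.$$
Since $\varphi(m)+2\le m$, we have $S((1-x)\Phi_m)\le m\Delta_m$. Furthermore $S(\Phi_{n_1})=n_1$,
$S(\Phi_{n_2})\le n_2/2$ by Bloom \cite{Bl}, and $S(\Phi_{n_j})\le\epsilon_jn_jM_{n_j}$ for $j\ge3$. Thus
$$\Delta_n\le\gamma_t\frac{\Delta_m}{M_m}\prod_{j=1}^{t-2}(n_jM_{n_j})^{t-1-j}.$$
The exponent of $p_i$ in $n_jM_{n_j}$ is $1$ if $j=i$ and $2^{j-i-1}$ if $j>i$. With $h=t-1-i$, its
exponent in the last product is therefore $h+\sum_{l=0}^{h-2}(h-1-l)2^l=2^h-1$.
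So this product equals $M_n$. \qed\\

\noindent{\it Proof of Theorem \ref{main}}. By the jump one property,
$\Delta_{n_3}/M_{n_3}=1/p_1$. Repeated use of Lemma \ref{descent} gives the inequality with $c_3=1$ and
$c_t=\gamma_5\gamma_7\cdots\gamma_t$. We have $\gamma_5=3/4$, and $\gamma_t\le1$ because
$b_t\le2^{t-3}$.\\
\indent Let $C<C'<1$. By (\ref{eps}) there is a $j_0\ge3$ with $\log\epsilon_j\le2^j\log C'$ for $j\ge j_0$.
As $\sum_{j=j_0}^{t-3}(t-1-j)2^j=\frac34\,2^t+O(t)$, we get
$\log\gamma_t\le(\frac34\,2^t+O(t))\log C'$. Summing over $t,t-2,\ldots,5$ yields
$\log c_t\le(2^t+O(t^2))\log C'$, as required. \qed

\section{Jump optimal polynomials}
Write $e(u)=e^{2\pi iu}$. To make $A_n$ large, Bzd\k{e}ga \cite{Bz4} adjoins one large prime at a time
and exploits a zero at which $\Phi_n'$ is small. We use the same idea, but we also need to know
where on the unit circle the extreme values lie. The locations of the large and the small derivative
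are interchanged at each step, and this accounts for the role of the parity of $t$.
\begin{Lem}\label{near}
Let $\xi$ be a primitive $n$th root of unity and $z=\xi\,e(2^{-t}/n)$. Then
$|\Phi_n(z)|\ge2^{-t}|\Phi_n'(\xi)|/n$ and $|1-z|\ge|1-\xi|/2$.
\end{Lem}
{\it Proof}. Put $\delta=2^{-t}$. If $d\mid n$ and $d>1$, then $\xi^{n/d}=e(a/d)$ for an integer
$0<a<d$, and $z^{n/d}=e((a+\delta)/d)$. Since $\sin(\pi u/d)$ is concave and non-negative on $[0,d]$,
$$1-\delta\le\frac{|1-z^{n/d}|}{|1-\xi^{n/d}|}\le1+\delta\le\frac1{1-\delta}.$$
The case $d=n$ gives the second assertion. Write $\Phi_n(x)=(1-x^n)R(x)$. By (\ref{mob}) we obtain
$|R(z)|\ge(1-\delta)^{2^t}|R(\xi)|\ge|R(\xi)|/4$. It remains to note that $|1-z^n|\ge4\delta$ and
$|\Phi_n'(\xi)|=n|R(\xi)|$. \qed\\

\noindent Put $\lambda_t=1/p_1$ for odd $t$ and $\lambda_t=1$ for even $t$. Define $\kappa_1=1/7$ and
$\kappa_{t+1}=\kappa_t^2/(7(t+1)!)$.
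\begin{Lem}\label{roots}
Given $p_1$, one can choose $p_2,\ldots,p_t$ successively, each arbitrarily large, so that there are
primitive $n$th roots of unity $\xi$ and $\zeta$ with
$$|\Phi_n'(\xi)|\ge\kappa_tn^2M_n,\quad|\Phi_n'(\zeta)|\le\frac{p_t}{\kappa_tM_n},\quad
|1-\xi|\ge\frac{\lambda_t}{3^t},\quad|1-\zeta|\ge\frac{\lambda_{t+1}}{3^t}.$$
\end{Lem}
{\it Proof}. For $t=1$ we have $|\Phi_{p_1}'(y)|=p_1/|1-y|$ at each zero $y$, and we take
$\xi=e(1/p_1)$ and $\zeta=e((p_1-1)/(2p_1))$.\\
\indent Suppose that $n$, $\xi=e(a/n)$ and $\zeta=e(a'/n)$ have been found. Consider the numbers
$a-i\cdot t!$ with $1\le i\le t+1$. A prime factor of $n$ divides none of them if it is at most $t$, and
at most one of them otherwise. So there is an integer $b$ with $1\le b\le(t+1)!$ and $(a-b,n)=1$. By Dirichlet's
theorem we can let $p$ tend to infinity through the primes with $pa'\equiv a-b\pmod n$.
We will use that $M_{np}=nM_n^2/p_t$. Also, differentiating $\Phi_{np}(x)\Phi_n(x)=\Phi_n(x^p)$ shows that
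\begin{equation}\label{der}
|\Phi_{np}'(y)|=p\,|\Phi_n'(y^p)|/|\Phi_n(y)|
\end{equation}
for every primitive $np$th root of unity $y$.\\
\indent Let $\xi_1=\zeta\,e(b/(np))$. For $p>b$ this is a primitive $np$th root of unity, and $\xi_1^p=\xi$.
As $p\to\infty$ we have $\xi_1\to\zeta$ and $|\Phi_n(\xi_1)|\sim2\pi b|\Phi_n'(\zeta)|/(np)$.
By (\ref{der}), for large $p$,
$$|\Phi_{np}'(\xi_1)|\ge p\cdot\kappa_tn^2M_n\cdot\frac{np}{7b}\cdot\frac{\kappa_tM_n}{p_t}
\ge\kappa_{t+1}(np)^2M_{np}.$$
The $p$ solutions of $y^p=\zeta$ are equally spaced, and all but one are primitive $np$th roots of unity.
Let $\zeta_1$ be a primitive one nearest to the point $z$ of Lemma \ref{near}. Then $\zeta_1\to z$, and
for large $p$
$$|\Phi_{np}'(\zeta_1)|\le p\cdot\frac{p_t}{\kappa_tM_n}\cdot\frac{2^{t+1}}{\kappa_tnM_n}
\le\frac{p}{\kappa_{t+1}M_{np}}.$$
Finally $|1-\xi_1|\ge|1-\zeta|/3$ and $|1-\zeta_1|\ge|1-\xi|/3$ for large $p$.
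Since $\lambda_{t+2}=\lambda_t$, the induction step is complete. \qed\\

\noindent{\it Proof of Theorem \ref{sharp}}. Take $n$ and $\xi$ from Lemma \ref{roots}, and put
$G(x)=(1-x)\Phi_n(x)$. As $G$ has degree at most $n$,
$$n^2\Delta_n\ge|G'(\xi)|=|1-\xi|\,|\Phi_n'(\xi)|\ge3^{-t}\kappa_t\lambda_tn^2M_n.$$
The series $\sum2^{-t}\log(7(t+1)!)$ converges, so $2^{-t}\log\kappa_t$ is bounded below. Hence
$3^{-t}\kappa_t\ge c^{2^t}$ for some absolute $c>0$. \qed

\section{Ternary jump patterns}
In this section $n=pqr$ with $2<p<q<r$, the index $i$ is read modulo $3$, and $L$ is large.
Let $\Lambda$ be the lattice of vectors in $\mathbb Z^3$ with coordinate sum zero. For $P\in\mathbb R^3$
put $\chi(P)=1$ if $\lfloor P_1\rfloor+\lfloor P_2\rfloor+\lfloor P_3\rfloor\ge0$, and $\chi(P)=0$ otherwise.
This function is invariant under $\Lambda$. For a triple of vectors $v=(v_1,v_2,v_3)$ put
$$f_v(P)=\sum_{E\subseteq\{1,2,3\}}(-1)^{|E|}\chi\Big(P-\sum_{i\in E}v_i\Big).$$
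The next lemma is a geometric form of \cite[Lemma 5.1]{Bz1}. By $\overline{a}_b$ we denote the inverse
of $a$ modulo $b$, taken in $(0,b)$.
\begin{Lem}\label{model}
Let $\alpha_1=\overline{qr}_p/p$, $\alpha_2=\overline{pr}_q/q$, $\theta_1=\overline{r}_q/q$,
$\theta_2=\overline{p}_r/r$, $\theta_3=\overline{q}_p/p$ and
\begin{equation}\label{vec}
\begin{aligned}
\alpha&=(\alpha_1,\alpha_2,\tfrac1n-\alpha_1-\alpha_2),&v_1&=(0,\theta_1,\tfrac1{qr}-\theta_1),\\
v_2&=(\tfrac1{pr}-\theta_2,0,\theta_2),&v_3&=(\theta_3,\tfrac1{pq}-\theta_3,0).
\end{aligned}
\end{equation}
Then $a_n(k)-a_n(k-1)=f_v(k\alpha)$ for $k<n$.
\end{Lem}
{\it Proof}. The four vectors lie in $\Gamma=\frac1p\mathbb Z\times\frac1q\mathbb Z\times\frac1r\mathbb Z$.
The map $P\mapsto n(P_1+P_2+P_3)$ induces an isomorphism $\Gamma/\Lambda\to\mathbb Z$, and it sends
$\alpha,v_1,v_2,v_3$ to $1,p,q,r$. So the coefficient of $x^k$ in
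$1/((1-x^{qr})(1-x^{pr})(1-x^{pq}))$ is the number of points of $k\alpha+\Lambda$ with non-negative
coordinates. For $k<n$ such a point lies in $[0,1)^3$, and this number is $\chi(k\alpha)$.
Now multiply by $(1-x^p)(1-x^q)(1-x^r)$ and use (\ref{mob}). \qed\\

\noindent The word of length $L$ starting at $k$ is thus $(f_v(P+m\alpha))_{0\le m<L}$, where
$P\in k\alpha+\Lambda$. We choose $P$ with $0\le P_1,P_2<1$, so that $-2<P_3<1$, and call
$$\omega=(\alpha_1,\alpha_2,P_1,P_2,P_3,\theta_1,\theta_2,\theta_3)$$
the {\it parameter} of $(n,k)$. We will see that a typical word determines the first two entries to within
$O(L^{-2})$ and the other six to within $O(L^{-1})$. Put
$$\ell_{i1}=P_i,\quad\ell_{i2}=P_i+\theta_{i+1},\quad\ell_{i3}=P_i-\theta_{i+2},\quad
\ell_{i4}=P_i+\theta_{i+1}-\theta_{i+2},$$
and write $s(a,b)=(\lfloor b+ma\rfloor)_{0\le m<L}$. By (\ref{vec}) the word is determined by twelve
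sequences $s(\alpha_i,\beta_{ij})$, where
\begin{equation}\label{beta}
|\beta_{ij}-\ell_{ij}|\le1/(pq),\qquad\beta_{i1}+\beta_{i4}=\beta_{i2}+\beta_{i3}.
\end{equation}

\subsection{The upper bound}
We sort the slopes by means of Farey fractions, as is done in counting factors of Sturmian words \cite{Mi}.
With $\|\cdot\|$ the distance to the nearest integer, put
$$\nu(a,b)=1+\#\{0\le m<L:\|b+ma\|\le13/L\},\qquad K(a)=\max_b\nu(a,b).$$
\begin{Lem}\label{local}
Let $a^0,b_1^0,\ldots,b_4^0$ be real. The number of quadruples $(s(a,b_j))_{1\le j\le4}$ with
$|a-a^0|\le3/L^2$, $|b_j-b_j^0|\le4/L$ and $b_1+b_4=b_2+b_3$ is
$$\ll\sum_{j=1}^4\prod_{l\ne j}\nu(a^0,b_l^0).$$
\end{Lem}
{\it Proof}. A sequence of integers $(h_m)$ equals $s(a,b)$ exactly when $b$ lies in the interval
$[\max_m(h_m-ma),\min_m(h_m+1-ma))$. A quadruple thus arises from the slope $a$ and some $b_j$ with
$b_1+b_4=b_2+b_3$ exactly when its four intervals $I_j$ are non-empty and $I_1+I_4$ meets $I_2+I_3$.
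These conditions are inequalities $ua<u'$ with integers $u,u'$ and $|u|\le2L$. They depend only on the
position of $a$ relative to the fractions with denominator at most $2L$, and $O(1)$ such fractions lie
within $3/L^2$ of $a^0$. It therefore suffices to count those of our quadruples that also arise from one fixed
slope $a^*$ with $|a^*-a^0|\le3/L^2$.\\
\indent The $j$th sequence lies termwise between the two sequences $s(a^*,b_j^0\pm10/L)$. By monotonicity
in $b$ it equals $s(a^*,b)$ for some $b$ with $|b-b_j^0|\le10/L$. This leaves at most $\nu(a^0,b_j^0)$ adjacent
intervals as candidates for $I_j$. The products $I_1\times\cdots\times I_4$ form a grid. Each diagonal of
this grid with direction $(1,-1,-1,1)$ contains at most one box that meets the hyperplane
$b_1+b_4=b_2+b_3$, and the number of diagonals is at most the stated sum. \qed
\begin{Lem}\label{tail}
We have $\int_0^1K(a)^{3/2}\,da\ll1$.
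\end{Lem}
{\it Proof}. Let $T\ge54$ be an integer and $K(a)\ge T+2$. Then a parallelogram $0\le m<L$,
$|b+ma-h|\le13/L$, of area $26$, contains $T+1$ integer points $(m,h)$. They are collinear, since otherwise
their convex hull would have area at least $(T-1)/2>26$. The difference of the two closest ones gives an
integer $m$ with $0<m\le L/T$ and $\|ma\|\le26/(LT)$. The $a\in[0,1]$ admitting such an $m$ have measure at most
$52/T^2$, and the lemma follows. \qed\\

\noindent{\it Proof of the upper bound in Theorem \ref{words}}. The $n<L^2$ contribute at most $L^4$ words.
Next suppose that $pq<L$. The eight sequences with $i=1,2$ are determined by $pq$ and the residues of $r$
and $k$ modulo $pq$, which leaves at most $L^3$ possibilities. For the other four there are $O(L^2)$ positions of
$\alpha_3$ relative to the fractions with denominator at most $2L$, and then $O(L)$ choices for each sequence.
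So this case contributes $O(L^9)$ words.\\
\indent Now let $n\ge L^2$ and $pq\ge L$. Cut the range of $\omega$ into boxes of volume $L^{-10}$, with side
$L^{-2}$ in the first two coordinates and $L^{-1}$ in the others. Let $\omega$ be any point of a box. By
(\ref{beta}) and Lemma \ref{local}, the number of words with parameter in this box is
$$\ll\Pi(\omega):=\prod_{i=1}^3\sum_{j=1}^4\prod_{l\ne j}\nu(\alpha_i,\ell_{il}),$$
where now $\alpha_3=-\alpha_1-\alpha_2$. On averaging over each box, we find that the total number of words is
$\ll L^{10}\int\Pi(\omega)\,d\omega$.\\
\indent Expand $\Pi$ into $64$ products. In such a product, for each $i$, the three values of $l$ include
$\{1,2\}$ or $\{3,4\}$. Keep these two factors and bound the third by $K(\alpha_i)$. The two forms kept
differ by $\theta_{i+1}$, so the six forms kept arise from $(P,\theta)$ by a unimodular substitution.
As $\nu(a,b)$ has period $1$ and mean $27$ in $b$, we obtain
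$$\int\Pi(\omega)\,d\omega\ll\int_0^1\!\!\int_0^1K(\alpha_1)K(\alpha_2)K(\alpha_3)\,d\alpha_1d\alpha_2
\le\Big(\int_0^1K(a)^{3/2}da\Big)^2.$$
The last step is H\"older's inequality for the three functions $(K(\alpha_i)K(\alpha_{i+1}))^{1/2}$,
together with the fact that any two of the $\alpha_i$ are independent modulo $1$.
Lemma \ref{tail} completes the proof. \qed

\subsection{The lower bound}
For arbitrary $\omega\in(0,1)^8$ we now define $\alpha$ and $v$ by (\ref{vec}) with the terms $1/n$, $1/(qr)$,
$1/(pr)$ and $1/(pq)$ omitted, and put $W(\omega)=(f_v(P+m\alpha))_{0\le m<L}$.
\begin{Lem}\label{occur}
For almost all $\omega\in(0,1)^8$ with $P_1+P_2+P_3<1$, the word $W(\omega)$ is counted by $N(L)$.
\end{Lem}
{\it Proof}. We may assume that $\theta_3$ is irrational and that no $\ell_{ij}+m\alpha_i$ is an integer.
It then suffices to approximate $\omega$ by parameters of pairs $(n,k)$ with $p\to\infty$. By Dirichlet's
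theorem we can prescribe $u=\overline q_p$, take $q>p^2$, and then prescribe $u'=\overline r_p$ and
$u''=\overline{pr}_q$. Modulo $1$, the numbers $\theta_3,\theta_2,\alpha_1,\alpha_2,\theta_1$ attached to $n$ are
$$\frac up,\qquad\frac1{pr}-\frac{u'}p,\qquad\frac{uu'}p,\qquad\frac{u''}q,\qquad\frac{pu''}q.$$
First choose $u,u',u''$ so that the first, second and fourth of these tend to their targets. As $\theta_3$
is irrational, changing $u'$ by an amount bounded in terms of the desired precision brings the third close
to its target. Changing $u''/q$ by at most $1/p$ does the same for the fifth. Finally, every point of $\Gamma$
with coordinate sum $k/n$ lies in $k\alpha+\Lambda$, so $P$ can be approximated too. Since
$\varphi(n)/n\to1$, we have $0\le k\le\varphi(n)-L$ for large $p$. \qed\\

\noindent Put $\eta=1/1000$.
\begin{Lem}\label{edge}
Suppose that each $\theta_j$ is within $\eta$ of $1/10$ and that $Q\in\mathbb R^3$ has coordinate sum within
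$\eta$ of $1/2$. Suppose also that $(Q_i,Q_{i+1})\equiv(X,Y)\pmod1$ with $|X|\le0.12$ and $0.03\le Y\le0.07$. Then
$f_v(Q)=-1$ if $-\theta_{i+1}\le X<0$, and $f_v(Q)=0$ otherwise.
\end{Lem}
{\it Proof}. By cyclic symmetry and invariance under $\Lambda$ we may take $i=1$ and $Q=(X,Y,Z)$, with
$0.3<Z<0.6$. At the eight points occurring in $f_v(Q)$ the third coordinate lies in $(0,1)$ and the other
two lie in $(-1,1)$. So $\chi=1$ at such a point exactly when its first two coordinates are non-negative.
The terms with $3\in E$ cancel in pairs, as $Y+\theta_3-\theta_1>0$. The remaining terms with $1\in E$
vanish, as $Y<\theta_1$. What is left is $\chi(Q)-\chi(Q-v_2)$, which has the stated value. \qed\\

\noindent{\it Proof of the lower bound in Theorem \ref{words}}. For $j\in\{1,2\}$, $\sigma=\pm1$ and
$0<\delta\le\eta$, call $m$ a {\it $\delta$-hit of type $(i,j,\sigma)$} for $\omega$ if, modulo $1$,
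$$\sigma(\ell_{ij}+m\alpha_i)\in(-\delta,0)\quad\text{and}\quad P_{i+1}+m\alpha_{i+1}\in(0.04,0.06).$$
Given a second point $\omega'$, let $d_{ij}(m)$ be the value of $\ell_{ij}+m\alpha_i$ at $\omega'$ minus its value at $\omega$.
These are six affine functions of $m$.\\
\indent Fix $\alpha_1^*,\alpha_2^*\in(0,1)$ with $1,\alpha_1^*,\alpha_2^*$ linearly independent over $\mathbb Q$.
By Kronecker's theorem there are an integer $L_0$ and a small cube $\Omega$ centered at
$(\alpha_1^*,\alpha_2^*,\frac16,\frac16,\frac16,\frac1{10},\frac1{10},\frac1{10})$, both independent of $L$, such that
for $\omega\in\Omega$ any $L_0$ consecutive integers contain an $(\eta/2)$-hit of every type. We shrink
$\Omega$ so that on it each $\theta_j$ is within $\eta$ of $1/10$ and $P_1+P_2+P_3$ is within $\eta$ of $1/2$, and so that
$|d_{ij}(0)|\le\eta/2$ and $|d_{ij}(L_0)-d_{ij}(0)|\le\eta/2$ for all $\omega,\omega'\in\Omega$.\\
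\indent Let $\omega,\omega'\in\Omega$ satisfy $W(\omega)=W(\omega')$. Lemma \ref{edge} implies the following for $0\le m<L$.
\begin{quote}
$(*)$ If all six numbers $|d_{ij}(m)|$ are at most $\eta$ and $m$ is a $\delta$-hit of type $(i,j,\sigma)$ for
$\omega$, then $\sigma d_{ij}(m)<\delta$.
\end{quote}
Indeed, otherwise one of the two words has $0$ in position $m$ and the other has $-1$.\\
\indent We claim that the first hypothesis of $(*)$ always holds. If not, let $m_0<L$ be least with
$|d_{ij}(m_0)|>\eta$ for some $i,j$, and let $\sigma$ be the sign of $d_{ij}(m_0)$. Then $m_0>L_0$, and
$\sigma d_{ij}(m)\ge\eta/2$ for $m_0-L_0\le m<m_0$. One of these $m$ is an $(\eta/2)$-hit of type
$(i,j,\sigma)$, which contradicts $(*)$.\\
\indent Let $B$ be a large constant. Call $\omega$ {\it good} if both $[0,L/4]$ and $[3L/4,L)$ contain a
$(B/L)$-hit of every type. For $\omega$ uniformly distributed in $(0,1)^8$ and a fixed type, the events that
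$m$ is such a hit are pairwise independent, each with probability $B/(50L)$. By Chebyshev's inequality the
$\omega$ that are not good have measure $O(1/B)$. We fix $B$, independently of $L$, so that at least half
of $\Omega$ is good.\\
\indent If $\omega$ is good, then $(*)$ with both signs shows that each $|d_{ij}|$ is at most $B/L$ at some real point of
$[0,L/4]$ and at some real point of $[3L/4,L]$. So $d_{ij}$ has slope $O(L^{-2})$, and $d_{ij}(0)=O(L^{-1})$.
This confines $\omega'$ to a set of measure $O(L^{-10})$. The good points of $\Omega$ to which Lemma \ref{occur} applies
therefore yield $\gg L^{10}$ different words. \qed

\section{Coefficient convexity}
Let $n=pqr$ with $2<p<q<r$. Since $\Phi_{2n}(x)=\Phi_n(-x)$, the task is to find a given coefficient of $\Phi_n$
both at an even and at an odd position. We do this by comparing positions at the odd distances $pq$ and $pr$.
Let $\{u,w\}=\{q,r\}$. We call the images of $\{0,\ldots,p-1\}$ and $\{u,\ldots,u+p-1\}$ in
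$\mathbb Z/w\mathbb Z$ the two {\it windows modulo $w$}.
\begin{Lem}\label{window}
If $k$ lies in neither window modulo $w$, then $a_n(k)=a_n(k-pu)$. If the two windows are disjoint, then
$|a_n(k)-a_n(k-pu)|\le1$ for all $k$.
\end{Lem}
{\it Proof}. We use the identity on which Kaplan's lemma \cite{Ka} is based:
$$(1-x^{pu})\Phi_n(x)=(1-x^u)(1+x+\cdots+x^{p-1})\Phi_{pu}(x^w).$$
Both assertions follow, since $p<w$ and $\Phi_{pu}$ has its coefficients in $\{-1,0,1\}$. \qed\\

\noindent{\it Proof of Theorem \ref{convex}}. Suppose that $\Phi_{2n}$ is not coefficient convex. Then there is an
integer $g\ge1$ such that $A_n>g$ and one of $\pm g$ is not a coefficient of $\Phi_{2n}$. Choose the sign in
$b(k)=\pm a_n(k)$ so that $\max b>g$. Let $k$ be the largest integer with $b(k)>g$, and put $U=\{y:b(y)=g\}$.
By the jump one property $k+1\in U$. All elements of $U$ have the same parity, for otherwise both $g$ and $-g$
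would be coefficients of $\Phi_{2n}$. Lemma \ref{window} now gives two facts.
\begin{itemize}
\item[(a)] If $y\in U$, then both $y$ and $y+pu$ lie in the union of the windows modulo $w$.
\item[(b)] If the windows modulo $u$ are disjoint and $b(y)\ge g$, then $y$ is congruent modulo $w$ to an element of $U$.
\end{itemize}
For (a), note that $y\pm pu\notin U$. For (b), note that $b(y),b(y+pw),b(y+2pw),\ldots$ moves in steps
of at most one and ends in zeros.\\
\indent By (a) with $w=r$ we have $pq\equiv h\pmod r$ for some $|h|<p+q$. As $pq-h>0$, it follows that $r<pq+p+q$.
It remains to derive a contradiction from $q>4p^2$.\\
-{\tt The case $r\equiv h\pmod q$ with $0<|h|<p$}. The windows modulo $q$ form a single run of $p+|h|$
residues. By (a), $ph\equiv h'\pmod q$ for some $|h'|\le p+|h|-1$. As $q>4p^2$, we have $ph=h'$, which forces
$|h|=1$. For $y\in U$ the residues of $y$ and $y+pr$ are then the two ends of the run, in an order determined by $h$.
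So all elements of $U$ are congruent modulo $q$. On the other hand $r\ge2q-1\ge p+q$, so the windows modulo
$r$ are disjoint. By (b) we obtain $k\equiv k+1\pmod q$, which is absurd.\\
-{\tt The remaining case}. Here the windows modulo $q$ are disjoint. So are those modulo $r$, because $r-q\ge p$.
For both choices of $u$, Lemma \ref{window} gives $b(k\pm pu)\ge g$. By (a) and (b) each of $k-pu$, $k$, $k+pu$
lies in a window modulo $w$, and two of them lie in the same window. Hence there are integers with
$$jpq=dr+h,\qquad j'pr=d'q+h',\qquad j,j'\in\{1,2\},\qquad0<|h|,|h'|<p.$$
The first equation shows that $0<d<2p$ and $p\nmid d$. On eliminating $r$ we see that $q$ divides $dh'+j'ph$.
This integer is not divisible by $p$, so it is non-zero, and its absolute value is less than $4p^2$.
Thus $q<4p^2$, a contradiction. \qed\\

\noindent{\tt Remark}. Coefficient convexity of $\Phi_m$ depends only on the set of primes dividing $m$.
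So, under the hypothesis of Theorem \ref{convex}, it holds for every $m$ whose odd prime factors are $p$, $q$ and $r$.
The triples left open satisfy $q<4p^2$ and $r<4p^2(p+1)+p$.

\end{document}
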